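\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

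\title{The Minimax Risk of Operator Learning\\ for Arbitrary Input Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the minimax risk of learning an operator with values in an infinite-dimensional Hilbert space, with no assumption on the input measure. The results apply to every quadratically convex model class, a family that includes Lipschitz and H\"older balls. For $L^p$-error with $p\le 2$ and Gaussian noise of given total variance, we find the risk exactly, for every sample size, design and noise level. It is the largest Gaussian process prediction error among the Gram kernels of the class, and at positive noise levels kernel ridge regression attains it. We then show that minimax rates are governed by one quantity, the worst-case error of compressing the outputs to a finite-dimensional subspace. For Lipschitz operators this holds for all $p<\infty$. This gives a necessary and sufficient condition for the curse of sample complexity. As an application, we obtain sharp rates for every H\"older order $s>0$ when the input has independent coordinates with variances of order $j^{-\tau}$. The $L^2$-rate is $(\log m)^{-s\tau/2}$ for random designs and $(\log m)^{-s\tau/2+\min\{s/2,1\}}$ for fixed designs.
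\end{abstract}

\section{Introduction}

Operator learning seeks to recover a map $F:\cX\to\cY$ between function spaces, such as the solution map of a partial differential equation, from finitely many evaluations. Statistically, this is a regression problem. One observes
\begin{equation}\label{data}
Y_i=F(X_i)+\sigma E_i,\qquad i=1,\ldots,m,
\end{equation}
knows that $F$ lies in a class $\cF$, and measures the error under a probability measure $\mu$ on $\cX$. The benchmark for any method is the minimax risk
\[
\inf_{\widehat F}\sup_{F\in\cF}\E\|F-\widehat F\|_{L^p_\mu(\cX;\cY)} .
\]
Adcock, Maier and Parhi \cite{AMP} posed the problem of finding its decay rate for a given class and measure. For Lipschitz and H\"older classes, they proved that the decay is slower than any power of $m$, and they bounded it through the covariance eigenvalues of $\mu$. Liu \cite{Liu} has since found the sharp $L^2$-rates for Lipschitz operators under Gaussian, uniform and related product laws with algebraically decaying eigenvalues. Both works need the coordinates of the input to be independent, and the general question has remained open:
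\begin{center}
\emph{Which property of the pair $(\cF,\mu)$ determines the minimax risk\\ when nothing is assumed about $\mu$?}
\end{center}

We answer it for infinite-dimensional $\cY$ and for classes whose Gram kernels $\langle F(x),F(x')\rangle$ form a convex set. First, for $p\le2$ we give an exact, nonasymptotic formula for the risk and identify a minimax estimator. Second, we show that the rate is governed by the \emph{output widths}
\begin{equation}\label{width}
W_{n,p}=\sup_{F\in\cF}\ \inf_{\dim V\le n}\Big(\int_\cX \dist(F(x),V)^p\,d\mu(x)\Big)^{1/p},
\end{equation}
where $V$ ranges over subspaces of $\cY$. The subspace in \eqref{width} is chosen with full knowledge of $F$, and so are the coefficients of $F(x)$ in it. A learner knows neither. Nevertheless, whenever the widths decay like a power of a logarithm, the risk from $m$ random samples is of order $W_{m,p}$. For Lipschitz classes we prove this for every $p<\infty$.

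\subsection{Motivations}

Many input laws have dependent coordinates. Examples are lognormal and two-phase random media, or the states visited by a dynamical system. For such laws the covariance spectrum is a poor guide. We will see two measures with the same spectrum, one with an algebraic rate and one with a logarithmic rate. Nor does the usual characterization of minimax rates by metric entropy \cite{YB} apply, since the bounded constant maps into $\cY$ already have infinite entropy. A different invariant is needed.

A second motivation is methodological. Kernel methods often compete well with neural operators in experiments \cite{BDHO}. Our results show that, in the worst case over the standard regularity classes, no method improves on kernel ridge regression with the right scalar kernel.

\subsection{Implications and related work}

\paragraph{Minimax rates for operator learning.}
The closest works are \cite{AMP,Liu}. For eigenvalues of order $j^{-\tau}$, the rate $(\log m)^{-\tau/2}$ was conjectured in \cite{AMP}. For $p=2$ and the product laws mentioned above, \cite{Liu} proved it for nonadaptive random designs and showed that fixed designs give $(\log m)^{-(\tau-1)/2}$. That paper also determines the effect of a finite output dimension, which we do not study, and leaves correlated non-Gaussian inputs open. Its infinite-output lower bound applies a random rotation to a particular feature map. Our lower bound uses this idea for an arbitrary member of the class. The case $s=1$ of Theorem~\ref{thm:holder} proves the conjecture for random designs and Hilbert-valued noise, for all $p<\infty$ and all measures admitted in \cite{AMP}. For higher smoothness, only nonmatching bounds were available \cite{AMP,BFN,KLM}. See \cite{AGM} for Gaussian Sobolev classes, \cite{HWZ} for holomorphic operators, and \cite{BK} for scalar functions under log-concave measures.

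\paragraph{Optimality of linear estimators.}
Comparing a linear estimator with a Gaussian prior goes back to Pinsker \cite{Pin}. For scalar responses, linear estimators are optimal up to a constant on orthosymmetric quadratically convex sets \cite{DLM} and on an ellipsoid under random design \cite{PWX}. On intersections of ellipsoids they are optimal up to a logarithm of the number of constraints \cite{JN}. A Lipschitz ball has infinitely many constraints. We show that with infinite-dimensional outputs there is no loss at all.

\paragraph{Widths and sampling.}
The output spectrum is known to limit architectures with a linear decoder \cite{Lan}. In approximation theory, randomized sampling is known to match the $L^2$-error of a given linear space of functions \cite{CD}. Our upper bounds involve a subspace that depends on the unknown operator, and they come with lower bounds for all estimators. Other borrowed techniques are credited where they are used.

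\subsection{Road map and paper organization}

Section~\ref{sec:main} states the results. Sections~\ref{sec:lower} and~\ref{sec:upper} prove general lower and upper bounds, and Section~\ref{sec:proofs} deduces the main theorems. Section~\ref{sec:further} explains the role of the condition $p\le2$ and treats Gaussian inputs in Banach spaces. Section~\ref{sec:conclusion} lists what remains open.

\section{Main results and discussion}\label{sec:main}

\subsection{Setup and assumptions}

Throughout, $\cX$ is a separable metric space, $\mu$ is any Borel probability measure on $\cX$, and $\cY$ is a real, separable, infinite-dimensional Hilbert space. We fix $1\le p<\infty$ and write $\|\cdot\|_p$ for the $L^p_\mu$-norm. In \eqref{data}, $\sigma\ge0$ and the $E_i$ are independent centered Gaussian elements of $\cY$ with covariance $\Upsilon$, where $\Tr\Upsilon=1$.

A \emph{design} is a law $\pi$ for $\bX=(X_1,\ldots,X_m)$, drawn independently of the noise. We set
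\[
\cM(\pi,\Upsilon)=\inf_{\widehat F}\sup_{F\in\cF}\E\|F-\widehat F\|_p,
\qquad
\Mbar(\pi)=\sup_{\Tr\Upsilon=1}\cM(\pi,\Upsilon).
\]
Estimators may be randomized and may depend on $\mu$. For a fixed $\Upsilon$, let $\cM_m^{\sf iid}=\cM(\mu^{\otimes m},\Upsilon)$. As in \cite{AMP}, let $\cM_m^{\sf fix}$ and $\cM_m^{\sf rand}$ be the infima of $\cM(\pi,\Upsilon)$ over point masses and over products $\nu^{\otimes m}$. Finally, $\cM_m^{\sf ad}$ is the minimax risk when each $X_i$ may be chosen from the previous data and a random seed. Thus $\cM_m^{\sf ad}\le\cM_m^{\sf rand}\le\cM_m^{\sf iid}$.

The \emph{Gram kernel} of $F$ is $K_F(x,x')=\langle F(x),F(x')\rangle$. We write $\cK=\{K_F:F\in\cF\}$.

\begin{assumption}[Quadratically convex classes]\label{ass:class}
The class $\cF$ is nonempty and satisfies:
\begin{enumerate}[label=(\roman*)]
\item $\cF$ is equicontinuous, and $\|F(x)\|\le B$ for all $F\in\cF$ and $x\in\cX$.
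\item If $F\in\cF$ and $A:\cY\to\cY$ is linear with $\|A\|\le1$, then $AF\in\cF$.
\item $\cK$ is convex and closed under pointwise limits.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. The name follows \cite{DLM}. By the Arzel\`a--Ascoli theorem, $\cK$ is compact and metrizable under pointwise convergence.

\begin{remark}[Examples]
Let $\cF_{B,L}$ be the class of $L$-Lipschitz maps bounded by $B$, where $B,L>0$. It satisfies the assumption, because its constraints become linear in $K_F$ after squaring.

If $\cX$ is a Hilbert space and $s=k+\alpha$ with $k\in\mathbb N_0$ and $0<\alpha\le1$, let
\[
\cF^s=\big\{F:\ \|D^jF(x)\|\le1\ \ (0\le j\le k),\ \ \|D^kF(x)-D^kF(x')\|\le\|x-x'\|^\alpha\ \ \forall x,x'\big\},
\]
with Fr\'echet derivatives and multilinear operator norms. Here $\cK$ is convex because $\sqrt t\,F_1\oplus\sqrt{1-t}\,F_2$ obeys the same bounds and $\cY\oplus\cY\cong\cY$. To see that it is closed, let $K_{F_i}\to K$ and view $x\mapsto(F_i(x))_i$ in a Hilbert ultrapower of $\cY$. This map has kernel $K$ and separable range. It obeys the same bounds, since the Taylor remainders of the $D^jF_i$ are bounded uniformly in $i$. The H\"older balls of \cite{AMP} lie between two multiples of $\cF^s$.
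\end{remark}

For $K=K_F$, $\bx\in\cX^m$ and $a\in\R^m$, define
\begin{equation}\label{Qv}
Q_K(x;\bx,a)=\Big\|F(x)-\sum_{i=1}^m a_iF(x_i)\Big\|^2+\sigma^2|a|^2,
\qquad v_K(x;\bx)=\min_aQ_K(x;\bx,a).
\end{equation}
The function $Q_K$ is affine in $K$. The number $v_K(x;\bx)$ is the posterior variance at $x$ of a scalar Gaussian process with covariance $K$, observed at $\bx$ with noise variance $\sigma^2$. Put
\[
\cR(K,\bx)=\big\|v_K(\cdot\,;\bx)^{1/2}\big\|_p,\qquad \cR(K,\pi)=\int\cR(K,\bx)\,d\pi(\bx).
\]
Let $\theta_1(F)\ge\theta_2(F)\ge\cdots$ be the eigenvalues of $C_F=\int F\otimes F\,d\mu$. Then $W_{n,2}^2=\sup_F\sum_{j>n}\theta_j(F)$ is the worst squared truncation error of uncentered principal component analysis of the outputs. We also use
\[
S(t)^2=\sup_{F\in\cF}\sum_{j\ge1}\min\{\theta_j(F),t\}
=\sup_{F\in\cF}\inf_{n\ge0}\Big(\sum_{j>n}\theta_j(F)+nt\Big).
\]

\subsection{Main results}\label{ss:main}

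\begin{theorem}[Exact minimax risk]\label{thm:exact}
Let $1\le p\le2$. For every $m$, every $\sigma\ge0$ and every design $\pi$,
\begin{equation}\label{exact}
\Mbar(\pi)=\max_{K\in\cK}\cR(K,\pi).
\end{equation}
If $\sigma>0$ and $K^*$ is any maximizer, then the kernel ridge estimator
\begin{equation}\label{krr}
\widehat F(x)=\sum_{i,j=1}^mK^*(x,X_i)\big[(\mathbf K^*+\sigma^2I)^{-1}\big]_{ij}Y_j,
\qquad \mathbf K^*=(K^*(X_i,X_j))_{i,j},
\end{equation}
has risk at most $\Mbar(\pi)$ for all $F\in\cF$ and all $\Upsilon$. Moreover, for every $\sigma\ge0$,
\begin{equation}\label{optdesign}
\inf_\pi\Mbar(\pi)=\max_{K\in\cK}\ \inf_{\bx\in\cX^m}\cR(K,\bx).
\end{equation}
\end{theorem}

For fixed designs, \eqref{exact} gives the value $\inf_\bx\max_K\cR(K,\bx)$. The advantage of random over fixed designs is therefore precisely the effect of exchanging the infimum and the maximum.

The next theorem holds for each individual noise covariance, as in the setting of \cite{AMP}.

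\begin{theorem}[Characterization by output widths]\label{thm:width}
Fix any $\sigma\ge0$ and $\Upsilon$, and let $m,n\ge1$.
\begin{enumerate}[label=(\roman*)]
\item For $1\le p<\infty$, we have $\cM_m^{\sf ad}\ge W_{m,p}$.
\item For $1\le p\le2$, we have $\cM_m^{\sf iid}\le W_{n,p}+2\sqrt{(B^2+\sigma^2)n/m}$.
\item For $2<p<\infty$, $\cF=\cF_{B,L}$ and $m\ge24n^7$, we have
\[
\cM_m^{\sf iid}\le Cp\,(1+\sigma/B)\big(W_{n,p}+Bn^{-1/(2p)}\big),
\]
where $C$ is a universal constant.
\end{enumerate}
\end{theorem}

\begin{corollary}[The curse of sample complexity]\label{cor:curse}
Suppose that $p\le2$, or that $\cF=\cF_{B,L}$. Let $\cM_m$ be any of $\cM_m^{\sf ad}$, $\cM_m^{\sf rand}$ and $\cM_m^{\sf iid}$.
\begin{enumerate}[label=(\roman*)]
\item $\cM_m=O(m^{-a})$ for some $a>0$ if and only if $W_{n,p}=O(n^{-b})$ for some $b>0$.
\item If $W_{n^2,p}\ge cW_{n,p}>0$ for some $c>0$ and all $n$, then $\cM_m\asymp W_{m,p}$.
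\item If $p\le2$ and $W_{n,p}\sim c(\log n)^{-\beta}$ with $c,\beta>0$, then $\cM_m/W_{m,p}\to1$.
\end{enumerate}
\end{corollary}

In case (ii), neither noise removal nor active learning changes the order of the risk. For $p=2$, we also have two-sided bounds that remain sharp when the rates are algebraic.

\begin{theorem}[Spectral formulas]\label{thm:L2}
Let $p=2$. If $\sigma>0$, then
\begin{equation}\label{noisyL2}
2^{-1/2}\,S\Big(\frac{\sigma^2}{m}\Big)\le\Mbar(\mu^{\otimes m})\le S\Big(\frac{B^2+\sigma^2}{m}\Big)
\le\Big(1+\frac{B^2}{\sigma^2}\Big)^{1/2}S\Big(\frac{\sigma^2}{m}\Big).
\end{equation}
If $\sigma=0$ and $m=2n$, then
\begin{equation}\label{cleanL2}
W_{2n,2}\le\inf_\pi\Mbar(\pi)\le\sqrt2\,W_{n,2}.
\end{equation}
\end{theorem}

For Lipschitz operators, $S$ can be compared with the quantization errors of $\mu$. Define
\[
q_n^2=\inf_{|\cD|\le n}\int\min\{1,\dist(x,\cD)\}^2\,d\mu(x),\qquad
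\mathcal Q(t)^2=\min_{n\ge0}\,(q_n^2+nt),
\]
where $\cD\subset\cX$ and $q_0=1$.

\begin{theorem}[Lipschitz operators under arbitrary measures]\label{thm:quant}
Let $\cX$ be a Hilbert space and $\cF=\cF_{1,1}$. There is a universal $c>0$ such that, for all $\mu$ and $0<t\le1/2$,
\[
\frac{c\,\mathcal Q(t)}{\sqrt{\log(1/t)}}\le S(t)\le\mathcal Q(t).
\]
In particular, the $L^2$-risks in Corollary~\ref{cor:curse} decay algebraically if and only if $q_n$ does.
\end{theorem}

Our last main result evaluates the risk in the algebraic regime of \cite{AMP}.

\begin{assumption}[Independent coordinates]\label{ass:prod}
$\cX$ is a Hilbert space with orthonormal basis $\{\phi_j\}$, and $\mu$ is the law of $X=\sum_j\sqrt{\lambda_j}\,\xi_j\phi_j$, where $\lambda_j\asymp j^{-\tau}$ and $\tau>1$. The $\xi_j$ are independent with mean zero and variance one, and $\sup_{j,z}\bbP(|\xi_j-z|\le a)<1$ for some $a>0$.
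\end{assumption}

The last condition follows from the density lower bound assumed in \cite{AMP}. We need no densities and no higher moments.

\begin{theorem}[Sharp rates for all H\"older orders]\label{thm:holder}
Let Assumption~\ref{ass:prod} hold, let $\cF=\cF^s$ with $s>0$, and fix $\sigma\ge0$ and $\Upsilon$. If $p\le2$ or $s\le1$, then
\begin{equation}\label{randrate}
\cM_m^{\sf ad}\asymp\cM_m^{\sf rand}\asymp\cM_m^{\sf iid}\asymp(\log m)^{-s\tau/2},\qquad m\to\infty.
\end{equation}
For all $1\le p<\infty$ and $s>0$,
\begin{equation}\label{fixrate}
\cM_m^{\sf fix}\asymp(\log m)^{-s\tau/2+\min\{s/2,\,1\}},\qquad m\to\infty.
\end{equation}
\end{theorem}

Thus smoothness does improve the rate, although the rate stays polylogarithmic. The gain from randomizing the design grows with $s$ up to $s=2$, and then saturates at $\log m$. For $\sigma=0$, \eqref{fixrate} gives the sharp order of the sampling widths of H\"older balls. For comparison, the lower bound of \cite{KLM} for $C^k$ balls has exponent $k(\tau/2+3)$; see \cite[Theorem~3]{BFN}.

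\begin{remark}[The input spectrum does not determine the rate]
Give mass $\lambda_j/2$ to each of $\pm\phi_j$, where $\lambda_j\asymp j^{-\tau}$ and $\sum_j\lambda_j=1$. This measure has covariance eigenvalues $\lambda_j$, and $q_{2n}^2\le\sum_{j>n}\lambda_j$. Its Lipschitz risk is therefore algebraic, in contrast with \eqref{randrate}. The projection onto the unit ball has $\theta_j=\lambda_j$, so $S\asymp\mathcal Q$ here. Under Assumption~\ref{ass:prod}, the lower bound of Theorem~\ref{thm:quant} is attained instead, by \eqref{randrate} and \eqref{far} below. Neither side of that theorem can be improved.
\end{remark}

\section{Lower bounds on the minimax risk}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Let $1\le p<\infty$. Then $\Mbar(\pi)\ge\cR(K,\pi)$ for all $K\in\cK$ and all designs $\pi$. Moreover, $\cM_m^{\sf ad}\ge W_{m,p}$ for all $\sigma$ and $\Upsilon$.
\end{proposition}

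A scalar Gaussian process with covariance $K_F$ does not in general obey the constraints that $F$ obeys. The point of the proof is that a normalized vector of many independent copies does. We use the ridge regression identity
\begin{equation}\label{ridge}
v_{K_F}(x;\bx)=\langle F(x),\Sigma F(x)\rangle,\qquad
\Sigma=\Big(I+\sigma^{-2}\sum_{i=1}^mF(x_i)\otimes F(x_i)\Big)^{-1}.
\end{equation}
For $\sigma=0$, it holds with $\Sigma$ the orthogonal projection onto $\{F(x_1),\ldots,F(x_m)\}^\perp$.

\begin{proof}
Identify $\cY$ with $\ell^2$ and let $P_r$ project onto $\R^r\subset\ell^2$. Fix $F_0\in\cF$ and $r\ge2$. Set $A_r=(1-1/r)P_r$ and $\Phi=A_rF_0$.

\smallskip\noindent\textit{Step 1: The prior.}
Let $G$ be a $D\times r$ matrix with independent $N(0,1/D)$ entries, and let $F=G\Phi$. Take $\Upsilon=P_D/D$. As $D\to\infty$, we have $G^\top G\to I_r$ in mean square. Hence the event $\Omega=\{\|GA_r\|\le1\}$ has probability tending to one, and on it $F\in\cF$ by Assumption~\ref{ass:class}(ii).

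Consider any sampling rule, possibly adaptive, and any estimator. We may assume $\|\widehat F(x)\|\le B$, since projecting onto this ball does not increase the loss on $\cF$. Write $\E^*$ for the expectation under the prior. Then
\[
\sup_{F\in\cF}\E\|F-\widehat F\|_p\ge\E^*\|G\Phi-\widehat F\|_p-B\,\E\big[(1+\|G\|)\mathbf 1_{\Omega^c}\big],
\]
and the last term tends to zero as $D\to\infty$.

\smallskip\noindent\textit{Step 2: The posterior.}
Given the seed and the earlier data, $X_i$ is known and $Y_i$ is a linear Gaussian observation of $G$. Condition on one observation at a time. The posterior law of $G$ is then that of $\overline G+G'\Sigma^{1/2}$. Here $\overline G$ is determined by the data, $G'$ is an independent copy of $G$, and $\Sigma$ is the $r\times r$ matrix \eqref{ridge} for $\Phi$ and $\bX$.

Since $G'$ is symmetric, the triangle inequality shows that the posterior risk is at least $\E_{G'}\|G'\Sigma^{1/2}\Phi\|_p$. This is at least $\E[s_{\min}(G')]\,\cR(K_\Phi,\bX)$, where $s_{\min}$ is the least singular value. We have $\E s_{\min}(G')\to1$ and $\cR\le B$. Therefore
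\begin{equation}\label{bayes}
\sup_{F\in\cF}\E\|F-\widehat F\|_p\ge\E^*\cR(K_\Phi,\bX)-\delta_D,
\end{equation}
where $\delta_D\to0$ does not depend on the sampling rule or the estimator.

\smallskip\noindent\textit{Step 3: Removing the truncation.}
For a design $\pi$, \eqref{bayes} gives $\Mbar(\pi)\ge\cR(K_\Phi,\pi)$. Fix $x$ and $\bx$. As $r\to\infty$, $A_r\to I$ in operator norm on the span of $F_0(x),F_0(x_1),\ldots,F_0(x_m)$. By \eqref{Qv}, $v_{K_\Phi}(x;\bx)\ge(1-o(1))\,v_{K_{F_0}}(x;\bx)$. Fatou's lemma proves the first claim.

For the second claim we may take $\sigma=0$, because a learner can add noise to exact data. Then $\cR(K_\Phi,\bx)\ge\inf_{\dim V\le m}\|\dist(\Phi,V)\|_p$ for every $\bx$. So \eqref{bayes} gives
\[
\cM_m^{\sf ad}\ge\inf_{\dim V\le m}\|\dist(F_0,V)\|_p-\|F_0-\Phi\|_p .
\]
Let $r\to\infty$ and take the supremum over $F_0$.
\end{proof}

\section{Upper bounds on the minimax risk}\label{sec:upper}

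\subsection{Construction of the estimator}

\begin{proposition}\label{prop:upper}
Let $1\le p\le2$. The function $\cR(\cdot,\pi)$ is concave and upper semicontinuous on $\cK$, and $\Mbar(\pi)\le\max_K\cR(K,\pi)$. For $\sigma>0$, the estimator \eqref{krr} achieves this bound. The same holds if $\mu$ is replaced, in the loss and in $\cR$, by any finite measure.
\end{proposition}

\begin{proof}
For bounded measurable weights $a=a(x,\bx)\in\R^m$, define
\[
\mathcal L(K,a)=\int\Big(\int Q_K\big(x;\bx,a(x,\bx)\big)^{p/2}d\mu(x)\Big)^{1/p}d\pi(\bx).
\]
Given $\bX$, the estimator $\sum_ia_i(x,\bX)Y_i$ has mean squared error $Q_{K_F}$ at $x$. The maps $u\mapsto u^{p/2}$ and $u\mapsto u^{1/p}$ are concave and increasing. Hence the risk of this estimator is at most $\mathcal L(K_F,a)$, by Jensen's inequality. For the same reason $\mathcal L(\cdot,a)$ is concave. So is $\cR(\cdot,\pi)$, because $v_K$ is concave in $K$.

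Let $\sigma>0$. The minimizer in \eqref{Qv} is
\[
a_K=\big((K(x_i,x_j))_{i,j}+\sigma^2I\big)^{-1}(K(x,x_i))_i .
\]
It is uniformly bounded and continuous in $K$. By dominated convergence, $\cR(K,\pi)=\mathcal L(K,a_K)$ is continuous, so it has a maximizer $K^*$. Take any $K\in\cK$ and let $K_t=(1-t)K^*+tK$, with $0<t<1$. Then
\[
\cR(K^*,\pi)\ge\mathcal L(K_t,a_{K_t})
\ge(1-t)\mathcal L(K^*,a_{K_t})+t\mathcal L(K,a_{K_t})
\ge(1-t)\cR(K^*,\pi)+t\mathcal L(K,a_{K_t}).
\]
Thus $\mathcal L(K,a_{K_t})\le\cR(K^*,\pi)$. Letting $t\to0$ gives $\mathcal L(K,a_{K^*})\le\cR(K^*,\pi)$, as required.

Now let $\sigma=0$, and write $\cR_\eta$ for $\cR(\cdot,\pi)$ at noise level $\eta$. The continuous functions $\cR_\eta$ decrease to $\cR_0$ as $\eta\downarrow0$. So $\cR_0$ is upper semicontinuous, and $\max\cR_\eta\downarrow\max\cR_0$ by compactness. The estimator built for level $\eta$ has risk at most $\max\cR_\eta$ on exact data, because $Q_K$ increases with the noise level.
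\end{proof}

\subsection{Error bounds for the estimator}

By Proposition~\ref{prop:upper}, it suffices to bound $v_K$ for one kernel at a time. We may therefore use weights that depend on $F$.

\begin{lemma}\label{lem:weight}
Let $F\in\cF$, let $V\subset\cY$ have dimension at most $n$, and let $w:\cX\to[0,\infty)$ be bounded and measurable. If $\bX\sim\mu^{\otimes m}$, then
\[
\E\int v_{K_F}(x;\bX)\,w(x)\,d\mu(x)\le\int\dist(F,V)^2w\,d\mu+\|w\|_\infty\frac{(B^2+\sigma^2)n}{m}.
\]
\end{lemma}

\begin{proof}
Let $\{\varphi_j\}$ be an orthonormal basis, in $L^2(w\mu)$, of the space $\{\langle F,y\rangle:y\in V\}$. It has at most $n$ elements. Put $c_j=\int F\varphi_jw\,d\mu$. The projection of $F(x)$ onto $V$ has the form $\sum_jy_j\varphi_j(x)$ with $y_j\in\cY$. Hence $\int\|F-\sum_jc_j\varphi_j\|^2w\,d\mu\le\int\dist(F,V)^2w\,d\mu$.

The vector $\widehat c_j=m^{-1}\sum_iY_i\varphi_j(X_i)w(X_i)$ has mean $c_j$ and variance at most $\|w\|_\infty(B^2+\sigma^2)/m$. By orthogonality, the mean squared $L^2(w\mu)$-error of $\sum_j\widehat c_j\varphi_j$ is at most the stated bound. This estimator has the form $\sum_ia_i(x,\bX)Y_i$, so its conditional mean squared error at $x$ is at least $v_{K_F}(x;\bX)$.
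\end{proof}

\subsection{Lipschitz operators for $p>2$}

For $p>2$, concavity in $K$ fails. The $L^p$-norm is a supremum of weighted $L^2$-norms, but the relevant weight depends on the unknown error. We show that a short list of weights suffices, by bounding the entropy of scalar Lipschitz functions through the widths of Hilbert-valued ones. The proof combines conditioning to remove correlations, as in \cite{RT}, with the Mazur map, used in the spirit of \cite{Mat}.

\begin{lemma}[Widths control scalar entropy]\label{lem:entropy}
Let $\cF=\cF_{1,1}$, $p>2$, $n\ge1$ and $\eps=5p\,(W_{n,p}+n^{-1/(2p)})$. The set of $1$-Lipschitz functions $\cX\to[0,1]$ contains an $\eps$-net for $L^p_\mu$ with at most $e^{2n^4}$ elements.
\end{lemma}

\begin{proof}
Otherwise there is an $\eps$-separated family of $M\ge2(n+1)^{n^3}$ such functions. Let $f$ be uniformly distributed on this family and put $\bar f=\lfloor nf\rfloor/n$.

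\smallskip\noindent\textit{Step 1: Conditioning.}
Draw $x_1,x_2,\ldots$ independently from $\mu$. Let $H_t$ be the conditional Shannon entropy of $\bar f(x_{t+1})$ given $\bar f(x_1),\ldots,\bar f(x_t)$, averaged over the points. Since $0\le H_t\le\log(n+1)\le n$, some $t<n^3$ has $H_t-H_{t+1}\le n^{-2}$. Let $\omega=(x_i,\bar f(x_i))_{i\le t}$. Let $I_\omega(x,y)$ be the mutual information of $\bar f(x)$ and $\bar f(y)$ under the conditional law given $\omega$. Then
\[
\E\iint I_\omega\,d\mu\,d\mu=H_t-H_{t+1}\le n^{-2}.
\]
Given $\omega$, draw $f,f'$ independently from the conditional law, and put $g=f-f'$. The points $x_1,\ldots,x_t$ split the family into at most $(n+1)^t$ groups. So $\bbP(f=f')\le(n+1)^t/M\le1/2$, and
\begin{equation}\label{sep}
\E\|g\|_p\ge\eps/2.
\end{equation}

Let $\psi(u)=|u|^{p/2-1}u$ and $k_\omega(x,y)=\E[\psi(g(x))\psi(g(y))\mid\omega]$. Replacing $g$ by $\bar f-\bar f'$ changes $k_\omega$ by at most $p/n$. If $\bar f(x)$ and $\bar f(y)$ were conditionally independent, the resulting expectation would vanish, because $\psi$ is odd. Pinsker's inequality for the two independent copies therefore gives $|k_\omega|\le p/n+2\sqrt{I_\omega}$. Hence
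\begin{equation}\label{smallk}
\E\|k_\omega\|_{L^2(\mu\otimes\mu)}\le(p+2)/n.
\end{equation}

\smallskip\noindent\textit{Step 2: A Hilbert-valued Lipschitz map.}
Fix $\omega$, and let $\Omega$ be the finite probability space of pairs $(f,f')$. Define $\Lambda:L^p(\Omega)\to L^2(\Omega)$ by $\Lambda(0)=0$ and
\[
\Lambda(u)=\|u\|_{L^p(\Omega)}^{1-p/2}\,\psi(u).
\]
This map preserves norms. By the product rule and H\"older's inequality, its derivative at $u\ne0$ has norm at most $(p/2-1)+p/2<p$. The map $x\mapsto g(x)\in L^p(\Omega)$ is $2$-Lipschitz and bounded by one. Embed $L^2(\Omega)$ isometrically in $\cY$. Then $\Psi(x)=\Lambda(g(x))$ belongs to $2p\,\cF$.

Let $P$ be an orthogonal projection of rank at most $n$. Pointwise,
\[
\|P\Psi(x)\|^p\le\|\Psi(x)\|^{p-2}\|P\Psi(x)\|^2=\|P\psi(g(x))\|^2 .
\]
The operator $\int\psi(g)\otimes\psi(g)\,d\mu$ has Hilbert--Schmidt norm $\|k_\omega\|_{L^2(\mu\otimes\mu)}$. Thus $\|P\Psi\|_p^p\le\sqrt n\,\|k_\omega\|_{L^2(\mu\otimes\mu)}$. Taking the infimum of $\|(I-P)\Psi\|_p$ over $P$, we obtain
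\[
\E\big[\|g\|_p\mid\omega\big]\le\|\Psi\|_p\le2p\,W_{n,p}+\big(\sqrt n\,\|k_\omega\|_{L^2(\mu\otimes\mu)}\big)^{1/p}.
\]
Average over $\omega$, using \eqref{smallk} and $(p+2)^{1/p}\le2$. This gives $\E\|g\|_p\le2pW_{n,p}+2n^{-1/(2p)}<\eps/2$, which contradicts \eqref{sep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}(iii)]
After rescaling the outputs and the metric, we may assume $B=L=1$. Take $\eps$ and the net from Lemma~\ref{lem:entropy}. To each net element $g_0$ with $\|g_0\|_p\ge\eps$, associate the weight $w=(g_0/\|g_0\|_p)^{p-2}$. Let $\mathcal W$ be the set of these weights, and write $\|G\|_w^2=\int\|G\|^2w\,d\mu$. Then
\[
\|w\|_\infty\le\eps^{2-p}\le\sqrt n,\qquad \|\cdot\|_w\le\|\cdot\|_p,\qquad \|g_0\|_w=\|g_0\|_p,
\]
where the middle bound is H\"older's inequality. We claim that
\begin{equation}\label{norming}
\|F-F'\|_p\le\max_{w\in\mathcal W}\|F-F'\|_w+4\eps,\qquad F,F'\in\cF,
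\end{equation}
an empty maximum being zero. Indeed, $g(x)=\|F(x)-F'(x)\|/2$ is within $\eps$ of a net element $g_0$. If $\|g_0\|_p<\eps$, then $\|g\|_p\le2\eps$. Otherwise $\|g\|_p\le\|g_0\|_w+\eps\le\|g\|_w+2\eps$.

Let $\eps'=(1+\sigma)\eps$. For $w\in\mathcal W$, apply Proposition~\ref{prop:upper} to the loss $\|\cdot\|_w$ with $n^3$ samples from $\mu$. By Lemma~\ref{lem:weight}, the minimax risk for this loss is at most
\[
\big(W_{n,p}^2+(1+\sigma^2)n^{-3/2}\big)^{1/2}<\eps'.
\]
Choose an estimator with risk at most $\eps'$ and apply it to each of $N=24n^4$ disjoint batches of size $n^3$. Call the results $\widehat F_{w,i}$. By Markov's and Hoeffding's inequalities, with probability at least $1-|\mathcal W|e^{-N/8}\ge1-e^{-n^4}$, every $w$ satisfies $\|F-\widehat F_{w,i}\|_w\le4\eps'$ for more than half of the indices $i$.

Fix an $L^p_\mu$-dense sequence in $\cF$. Let $\widehat F$ be its first element that has this majority property with $5\eps'$ in place of $4\eps'$. Set $\widehat F=0$ if there is none. On the event above such an element exists, and $\|F-\widehat F\|_w\le9\eps'$ for every $w$, because two majorities intersect. By \eqref{norming}, $\E\|F-\widehat F\|_p\le13\eps'+2e^{-n^4}$.
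\end{proof}

\section{Proofs of the results in Section~\ref{ss:main}}\label{sec:proofs}

\subsection{General classes}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Propositions~\ref{prop:lower} and~\ref{prop:upper} give everything except \eqref{optdesign}. The function $\cR(K,\pi)$ is affine in $\pi$, and it is concave and upper semicontinuous on the compact convex set $\cK$. Under these conditions, Fan's minimax theorem \cite{Fan} gives $\inf_\pi\max_K\cR=\max_K\inf_\pi\cR$. The inner infimum on the right equals $\inf_\bx\cR(K,\bx)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}(i) and (ii)]
Part (i) is in Proposition~\ref{prop:lower}. For (ii), let $u^2=(B^2+\sigma^2)n/m$, which we may assume is positive. Fix $F\in\cF$ and $V$ with $\dim V\le n$. Put $e=\dist(F,V)+u$, $\beta=\|e\|_p\ge u$ and $w=e^{p-2}\le u^{p-2}$. H\"older's inequality gives $\cR(K_F,\bx)^2\le\beta^{2-p}\int v_{K_F}w\,d\mu$. By Lemma~\ref{lem:weight},
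\[
\E\,\cR(K_F,\bX)^2\le\beta^2+(\beta/u)^{2-p}u^2\le\beta^2+\beta u\le(\beta+u)^2 .
\]
Hence $\cR(K_F,\mu^{\otimes m})\le\|\dist(F,V)\|_p+2u$. Optimize over $V$ and apply Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curse}]
For (i) and (ii), use Theorem~\ref{thm:width} with $n=\lceil m^{1/8}\rceil$. Under the hypothesis of (ii), $W_{m,p}\ge W_{n^8,p}\ge c^3W_{n,p}$. Iterating that hypothesis also gives $W_{m,p}\gtrsim(\log m)^{-C}$, so the remainder terms are negligible. For (iii), take $n=\lfloor m(\log m)^{-2\beta-1}\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
The upper bounds in \eqref{noisyL2} follow from \eqref{exact} and Lemma~\ref{lem:weight} with $w=1$.

The lower bound is a variant of a bound for Gaussian process learning curves \cite{OV}. Let $t=\sigma^2/m$ and $C=C_F$, and let $\Sigma$ be as in \eqref{ridge}. Then $\cR(K_F,\bX)^2=\Tr(C\Sigma)$ and $\E\Sigma^{-1}=I+C/t$. Put $H=C^{1/2}(I+C/t)^{-1}$ and
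\[
T=\Tr(C^{1/2}H)=\sum_j\frac{t\theta_j}{t+\theta_j}\ge\frac12\sum_j\min\{\theta_j,t\}.
\]
Assume $T>0$. By the Cauchy--Schwarz inequality, $T^2\le\Tr(C\Sigma)\,Z$, where $Z=\Tr(H\Sigma^{-1}H)$ has mean $T$. Jensen's inequality gives $\E\,\cR(K_F,\bX)\ge T\,\E Z^{-1/2}\ge\sqrt T$. Now use \eqref{exact}.

The lower bound in \eqref{cleanL2} is Theorem~\ref{thm:width}(i). By \eqref{optdesign}, the upper bound only requires good points for each $K=K_F$. We find them by volume sampling \cite{BBC,GS}. Let $e_k$ be the $k$th elementary symmetric function of $(\theta_j)$, and let $\Delta_k=\det(K(x_i,x_j))_{i,j\le k}$. The Cauchy--Binet formula gives $\int\Delta_k\,d\mu^{\otimes k}=k!\,e_k$. Also $\Delta_{m+1}=\Delta_m\,v_K(x_{m+1};\bx)$. If $e_m>0$, averaging against the density $\Delta_m/(m!\,e_m)$ yields
\[
\inf_\bx\cR(K,\bx)^2\le\frac{(m+1)e_{m+1}}{e_m}\le\frac{m+1}{m+1-n}\sum_{j>n}\theta_j\le2W_{n,2}^2 .
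\]
The middle step holds because every set of $m+1$ indices has at least $m+1-n$ elements exceeding $n$. If $e_m=0$, the first step, with the rank of $C_F$ in place of $m$, shows that the infimum is zero.
\end{proof}

\subsection{Comparison with quantization}

From here to the end of this section, $\cX$ is a Hilbert space. Let $\mathsf g$ be an isonormal Gaussian process on $\cX$. For $h>0$, set $\Phi_h(x)=\exp(\mathrm i\,\mathsf g(x)/h)$, viewed in the real Hilbert space of square-integrable complex random variables. Gaussian moment formulas give
\begin{equation}\label{feature}
\langle\Phi_h(x),\Phi_h(y)\rangle=e^{-\|x-y\|^2/(2h^2)},\qquad \|D^j\Phi_h\|\le C_jh^{-j},\qquad C_0=C_1=1.
\end{equation}
We regard separable Hilbert spaces as subspaces of $\cY$.

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Taking $V=\operatorname{span}F(\cD)$ shows that $W_{n,2}\le q_n$, and so $S\le\mathcal Q$. For the converse we use radii of the kind found in facility location \cite{BCIS,MP}. With $\mathsf B(x,u)$ the closed ball, let
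\[
r(x)=\min\big\{1,\ \inf\{u>0:u^2\mu(\mathsf B(x,u))\ge t\}\big\}.
\]
This function is $1$-Lipschitz and at least $\sqrt t$. We always have $r(x)^2\mu\{y:\|x-y\|<r(x)\}\le t$. If $r(x)<1$, then $r(x)^2\mu(\mathsf B(x,r(x)))\ge t$.

\smallskip\noindent\textit{Step 1: A quantizer.}
Go through the finitely many dyadic ranges of $r$ in increasing order. In each range, add points with $r<1$ to a set $\cD$ for as long as distinct $z,z'\in\cD$ can be kept at distance more than $2(r(z)+r(z'))$. The process stops, since the balls $\mathsf B(z,r(z))$ are disjoint and have mass at least $t$. For every $y$ with $r(y)<1$, there is then $z'\in\cD$ with
\[
r(z')\le2r(y),\qquad\|y-z'\|\le2(r(y)+r(z'))\le6r(y).
\]
Suppose that $z\in\cD$, $y\in\mathsf B(z,r(z))$ and $r(y)<r(z)/2$. Then $\|z-z'\|\le2(r(z)+r(z'))$, so $z=z'$. This contradicts $r(z')\le2r(y)$. Hence $r\ge r(z)/2$ on each of these balls, and $|\cD|\,t\le4\|r\|_2^2$. Therefore $\mathcal Q(t)^2\le40\|r\|_2^2$.

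\smallskip\noindent\textit{Step 2: An operator with small eigenvalues.}
Let $\ell=8\log(1/t)$. For $k\ge0$, let $g_k(u)=\dist(u,\R\setminus[2^{-k-1},2^{-k+1}])\le2^{-k}$. At each $u\in(0,1]$, at most two $g_k$ are nonzero, and one of them is at least $u/4$. Define the orthogonal sum
\[
F(x)=\frac1{4\sqrt\ell}\bigoplus_{k\ge0}g_k(r(x))\,\Phi_{2^{-k}/\sqrt\ell}(x).
\]
Each summand is $2\sqrt\ell$-Lipschitz, and at most four are nonzero at a given pair of points. Thus $F\in\cF_{1,1}$, and $\|F(x)\|\ge r(x)/(16\sqrt\ell)$. If $g_k(r(x))>0$, then $2^{-k}<2r(x)$. Consequently
\[
0\le K_F(x,y)\le\frac{r(x)^2}2\exp\Big(-\frac{\ell\|x-y\|^2}{8r(x)^2}\Big),
\qquad\int K_F(x,y)\,d\mu(y)\le\frac{t+e^{-\ell/8}}2=t.
\]
Schur's test gives $\theta_1(F)\le t$. So $S(t)^2\ge\|F\|_2^2\ge\|r\|_2^2/(256\ell)$, which proves the lower bound.

Finally, if $W_{n,2}$ decays algebraically, then so do $S(t)$ and $\mathcal Q(t)$ as $t\to0$. Since $W_{n,2}\le q_n\le\mathcal Q(1/n)$, the last assertion follows from Corollary~\ref{cor:curse}(i).
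\end{proof}

\subsection{H\"older classes: lower bounds}\label{ss:holderlower}

In this subsection and the next, $d$ is a large integer and
\[
h=d^{-\tau/2},\qquad \rho_d=h^sd^{\min\{s/2,1\}}.
\]
The letter $P_d$ now denotes the projection onto $\operatorname{span}\{\phi_1,\ldots,\phi_d\}$. Constants $c,C$ do not depend on $d$, $m$ or $F$. We have $\lambda_j\ge ch^2$ for $j\le d$. Hence Assumption~\ref{ass:prod} gives $c_0>0$ such that
\begin{equation}\label{smallball}
\sup_{z\in\cX}\E\exp\big(-\|P_d(X-z)\|^2/h^2\big)\le e^{-c_0d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:holder}; lower bounds]
Choose $d\asymp\log m$ with $me^{-c_0d/2}\le1/4$.

\smallskip\noindent\textit{Random designs.}
By \eqref{feature} and interpolation between the derivatives of orders $k$ and $k+1$, we have $ch^s\Phi_h\in\cF^s$. By \eqref{smallball}, $\|C_{\Phi_h}\|_{\rm HS}^2\le e^{-c_0d}$. If $P$ projects onto a subspace $V$ of dimension at most $m$, then $\|P\Phi_h\|_2^2\le\sqrt m\,\|C_{\Phi_h}\|_{\rm HS}\le1/2$. Pointwise, $\dist(\Phi_h,V)\ge1-\|P\Phi_h\|^2$. Thus $W_{m,p}\ge W_{m,1}\ge ch^s/2$, and Theorem~\ref{thm:width}(i) applies.

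\smallskip\noindent\textit{Fixed designs.}
Let $\cD$ have at most $m$ points and put $\varrho=h\sqrt{c_0d/2}$. By \eqref{smallball}, Markov's inequality and a union bound,
\begin{equation}\label{far}
\bbP\big(\dist(P_dX,P_d\cD)\ge\varrho\big)\ge3/4 .
\end{equation}
We use Lasry--Lions regularization \cite{LL} in the following form. A bounded $\ell$-Lipschitz function on a Hilbert space is uniformly within $\delta$ of an $\ell$-Lipschitz function whose gradient is $C\ell^2/\delta$-Lipschitz, with $C$ universal.

Apply this on $\R^d$ to $\min\{1,\dist(\cdot,P_d\cD)/\varrho\}$, with $\delta=0.1$. Compose the result with a smooth function into $[0,1]$ that vanishes below $0.4$ and equals one above $0.6$. We obtain a function $g$ with $\|Dg\|\le C/\varrho$ and $\|D^2g\|\le C/\varrho^2$ almost everywhere. It vanishes within distance $0.3\varrho$ of $P_d\cD$ and equals one beyond distance $0.7\varrho$.

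We gain further derivatives by convolution, as in \cite{HNUW1}. Let $\eta=\varrho/(4(k+1)\sqrt d)\asymp h$. Let $\varphi$ be the $d$-fold product of the density $\eta^{-1}\cos^2(\pi u/(2\eta))$ on $[-\eta,\eta]$. The coordinates of $\nabla\log\varphi$ are independent and centered under $\varphi$, with variance $\pi^2/\eta^2$. Hence $\|\partial_e\varphi\|_{L^1}\le\pi/\eta$ for every unit vector $e$.

Let $f$ be the convolution of $g$ with $k+1$ copies of $\varphi$. Then $f=0$ on $P_d\cD$, and $f=1$ at distance at least $\varrho$ from this set. Place up to two derivatives on $g$, and each further derivative on a separate copy of $\varphi$. This gives
\[
\|D^jf\|\le Ch^{-j}d^{-\min\{j/2,1\}},\qquad0\le j\le k+1 .
\]
The right side increases with $j$, because $h\sqrt d\le1$. Its logarithm is affine in $j\in[k,k+1]$. By interpolation, $F_\pm=\pm c\rho_d\,(f\circ P_d)\,y$ lie in $\cF^s$ for any unit vector $y$. They produce the same data, and $\|F_+-F_-\|_p\ge c\rho_d$ by \eqref{far}. So $\cM_m^{\sf fix}\ge c\rho_d/2$.
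\end{proof}

\subsection{H\"older classes: upper bounds}

Choose $J=\lceil d^A\rceil$, with the constant $A\ge1$ so large that
\begin{equation}\label{tail}
\|F-F\circ P_J\|_p\le Ch^s,\qquad F\in\cF^s.
\end{equation}
This is possible because $\|F-F\circ P_J\|_p^p\le2^p\,\E\|X-P_JX\|^{\min\{s,1\}}$ and $\E\|X-P_JX\|^2\le CJ^{1-\tau}$.

For $j\le J$, write $\sqrt{\lambda_j}\xi_j=hN_j+U_j$, where $N_j$ is the integer nearest to $\sqrt{\lambda_j}\xi_j/h$, with ties broken toward zero. In coordinates, $P_JX=hN+U$. We call the values of $N$ \emph{cells}. The $U_j$ are independent, both unconditionally and within each cell, and $|U_j|\le\min\{h/2,\sqrt{\lambda_j}|\xi_j|\}$.

\begin{lemma}[Cells and blocks]\label{lem:cells}
There is a set $\mathcal H$ of at most $e^{Cd}$ cells of positive probability with $\bbP(N\notin\mathcal H)\le e^{-d}$. There is also a partition of $\{1,\ldots,J\}$ into blocks $I_1,\ldots,I_b$ such that $Z_l=(U_j)_{j\in I_l}$ and $\kappa_l=\log(2(k+3)|I_l|)\ge1$ satisfy
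\[
\sum_{l=1}^b\kappa_l^2\le Cd,\qquad \E\|Z_l\|^q\le C_qh^q\quad\text{for all }q>0.
\]
\end{lemma}

\begin{proof}
Fix $\max\{1/2,1/\tau\}<\beta<1$. For $i\neq0$, Chebyshev's inequality gives $\bbP(N_j=i)\le4\lambda_j/(hi)^2$. Hence
\[
\sum_{z\in\mathbb Z^J}\bbP(N=z)^\beta\le\prod_{j\ge1}\big(1+C(d/j)^{\tau\beta}\big)
\le\exp\Big(d\int_0^\infty\log(1+Cu^{-\tau\beta})\,du\Big)=e^{C'd}.
\]
The cells of probability less than $e^{-C_1d}$ thus have total probability at most $e^{C'd-(1-\beta)C_1d}$. Take $C_1$ large and let $\mathcal H$ consist of the other cells.

Make each $j\le d$ a block. For $i\ge0$, cut $(2^id,2^{i+1}d]\cap[1,J]$ into blocks of length $\lceil2^{i\tau}\rceil$, with one possibly shorter. Stage $i$ has at most $2^{i(1-\tau)}d+1$ blocks, each with $\kappa_l\le C(i+1)$. There are $O(\log d)$ stages, so $\sum_l\kappa_l^2\le Cd$. Every block has $\sum_{j\in I_l}\E U_j^2\le Ch^2$. Therefore
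\[
\E e^{\|Z_l\|^2/h^2}\le\prod_{j\in I_l}(1+2\E U_j^2/h^2)\le C,
\]
which gives the moment bounds.
\end{proof}

For $r\ge0$, let $T_r$ round toward zero to a multiple of $2^{-r}h$. Let $U^{j,r}$ be $U$ with $U_j$ replaced by $T_rU_j$. Splitting the following sum at $r=\log_4|I_l|$ gives
\begin{equation}\label{jumps}
\sum_{r\ge0}\sum_{j\in I_l}\|U-U^{j,r}\|^2\le\sum_{r\ge0}\min\big\{\|Z_l\|^2,\ 4^{-r}|I_l|h^2\big\}\le C\kappa_l\big(\|Z_l\|^2+h^2\big).
\end{equation}
The next lemma replaces the weighted Hermite truncations of \cite{AGM,Liu}. It works for arbitrary coordinate laws and can exploit higher smoothness.

\begin{lemma}[Low-dimensional approximation]\label{lem:approx}
Let $G,G_1,\ldots,G_b$ be $\cY$-valued functions of $(N,U)$ that are continuous in $U$. Suppose that $G-G_l$ is a polynomial of degree at most $k$ in $Z_l$ when the other variables are fixed. Then there is a subspace $V$ with $\dim V\le e^{Cd}$ and
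\[
\E\big[\dist(G,V)^2\mathbf 1_{N\in\mathcal H}\big]\le\frac1d\sum_{l=1}^b\kappa_l\sum_{j\in I_l}\sum_{r\ge0}\E\|G_l(N,U)-G_l(N,U^{j,r})\|^2 .
\]
\end{lemma}

\begin{proof}
Work with the conditional product law in one cell of $\mathcal H$. In the $L^2$-space of $U_j$, let $H_{j,0}$ be the constants. For $r\ge1$, let $H_{j,r}$ be spanned by the functions of $T_rU_j$ and the polynomials of degree at most $k$. These spaces are nested and have dense union, and $\dim H_{j,r}\le(k+3)^r$.

Take tensor products of their successive orthogonal differences. This gives an orthogonal expansion $G=\sum_\gamma G^\gamma$ over $\gamma\in\mathbb N_0^J$, in which $G^\gamma$ takes values in a subspace of dimension at most $(k+3)^{|\gamma|}$. Let $|\gamma|_l=\sum_{j\in I_l}\gamma_j$. We retain those $\gamma$ with
\[
\sum_l\kappa_l|\gamma|_l\le T:=d+k\sum_l\kappa_l .
\]
At most $|I_l|^r$ multi-indices on $I_l$ have sum $r$. So the retained dimensions add up to at most
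\[
e^T\prod_l\sum_{r\ge0}\big((k+3)|I_l|e^{-\kappa_l}\big)^r=2^be^T\le e^{Cd}.
\]
Every discarded $\gamma$ satisfies $\sum_l\kappa_l|\gamma|_l\mathbf 1_{|\gamma|_l>k}\ge d$.

A monomial of degree at most $k$ involves at most $k$ variables, and each of its factors lies in some $H_{j,1}$. Hence $G^\gamma=G_l^\gamma$ whenever $|\gamma|_l>k$. The squared $L^2$-norm of the discarded part is therefore at most
\[
\frac1d\sum_l\kappa_l\sum_{j\in I_l}\sum_\gamma\gamma_j\|G_l^\gamma\|_{L^2}^2
=\frac1d\sum_l\kappa_l\sum_{j\in I_l}\sum_{r\ge0}\|G_l-\Pi_{j,r}G_l\|_{L^2}^2,
\]
where $\Pi_{j,r}$ projects onto $H_{j,r}$ in the $j$th variable. The function $G_l(N,U^{j,r})$ lies in the range of $\Pi_{j,r}$; for $r=0$ this holds because $T_0U_j=0$. This gives the bound in one cell. Add the subspaces over $\mathcal H$ and average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}; upper bound in \eqref{randrate}]
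We show that $W_{n,p}\le Ch^s$ for $n\ge e^{Cd}$. Together with the lower bound, this gives $W_{n,p}\asymp(\log n)^{-s\tau/2}$, and Corollary~\ref{cor:curse}(ii) completes the proof. Fix $F\in\cF^s$. By \eqref{tail}, it suffices to approximate $F_J=F(hN+U)$.

\smallskip\noindent\textit{Case 1: $s\ge1$ and $p\le2$.}
We may take $p=2$. Let $G=F_J$, and let $G_l$ be the remainder after its Taylor expansion of degree $k$ in $Z_l$ at zero. On a centered ball of radius $u$, $G_l$ is $u^{s-1}$-Lipschitz in $Z_l$. Rounding toward zero does not increase $\|Z_l\|$. So Lemmas~\ref{lem:cells} and~\ref{lem:approx} and \eqref{jumps} give
\[
\E\dist(F_J,V)^2\le e^{-d}+\frac Cd\sum_l\kappa_l^2\,\E\Big[\|Z_l\|^{2s-2}\big(\|Z_l\|^2+h^2\big)\Big]\le Ch^{2s}.
\]

\smallskip\noindent\textit{Case 2: $s=1$ and $p>2$.}
Given a finite-dimensional $V$, let $R$ be the component of $F_J$ orthogonal to $V$, and let $a=\|R\|_p$. The map $R$ is $1$-Lipschitz in $U$. Hence $G=\|R\|^{p/2-1}R$ satisfies
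\[
\|G(N,U)-G(N,U^{j,r})\|\le C(\|R\|+h)^{p/2-1}\|U-U^{j,r}\|.
\]
Apply Lemma~\ref{lem:approx} with all $G_l=G$ to get a subspace $V'$. Pointwise,
\[
\dist(F_J,V+V')^p\le\|R\|^{p-2}\dist(R,V')^2=\dist(G,V')^2.
\]
By \eqref{jumps} and H\"older's inequality, $a'=\|\dist(F_J,V+V')\|_p$ satisfies
\[
(a')^p\le e^{-d}+\frac Cd\sum_l\kappa_l^2\,\E\Big[(\|R\|+h)^{p-2}\big(\|Z_l\|^2+h^2\big)\Big]\le C(a+h)^{p-2}h^2 .
\]
Thus $a'\le a/2$ whenever $a\ge C'h$. Starting from $V=\{0\}$, we reach $a\le C'h$ after $O(\log d)$ steps. The total dimension is still $e^{O(d)}$.

\smallskip\noindent\textit{Case 3: $s<1$.}
On a maximal $h$-separated subset of $\cX$, the map $F$ is $h^{s-1}$-Lipschitz. By Kirszbraun's theorem, this restriction extends to $\cX$ with the same constant. Projecting onto the unit ball gives $\widetilde F\in h^{s-1}\cF^1$ with $\sup_x\|F(x)-\widetilde F(x)\|\le2h^s$. Now apply the result for $s=1$.
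\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}; upper bound in \eqref{fixrate}]
We may assume that $p$ is an even integer. Let $q=(k+1)p$. We replace the law of each block by a cubature rule. The errors then add, as they do for product rules in numerical integration \cite{HNUW2}.

Tchakaloff's theorem \cite{BT} states that a compactly supported probability measure on $\R^n$ has the same moments up to degree $q$ as some probability measure with at most $\binom{n+q}{q}\le(n+1)^q$ atoms. In a cell of $\mathcal H$, let $\mu_l$ be the conditional law of $Z_l$, and let $\nu_l$ be such a rule for it. Put $m_l=(\int\|z\|^q\,d\mu_l)^{1/q}$, which is the same for $\nu_l$.

Let $G\in2\cF^s$. Fix the other blocks, and let $T$ be the Taylor polynomial of degree $k$ of $G(hN+U)$ in $Z_l$ at zero. Then $\|G-T\|\le2\|Z_l\|^s$. Since $\|T\|^p$ is a polynomial of degree at most $q$, and $sp\le q$,
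\[
\|G\|_{L^p(\mu_l)}\le\|T\|_{L^p(\nu_l)}+2m_l^s\le\|G\|_{L^p(\nu_l)}+4m_l^s .
\]
Use Minkowski's inequality to replace the blocks one at a time, and then to combine the cells. Let $\nu$ be the sum of the translated product rules, weighted by the probabilities of the cells in $\mathcal H$. It has mass at most one and at most $e^{Cd}$ atoms. With \eqref{tail}, we obtain
\[
\|G\|_p\le\|G\|_{L^p(\nu)}+4\sum_l\big(\E\|Z_l\|^q\big)^{s/q}+Ch^s+2e^{-d/p}.
\]
The sum over $l$ is at most $Cdh^s$. We can also run this argument with the single block $\{1,\ldots,J\}$. This again uses $e^{O(d)}$ atoms, and the sum becomes $(\E\|U\|^q)^{s/q}\le C(dh^2)^{s/2}$. For the better of the two choices,
\begin{equation}\label{discrete}
\|G\|_p\le\|G\|_{L^p(\nu)}+C\rho_d,\qquad G\in2\cF^s .
\end{equation}

Choose $d\asymp\log m$ so that $\nu$ has at most $\sqrt m$ atoms. Sample each atom $\lfloor\sqrt m\rfloor$ times, and let $\overline Y$ be the averages. Then $\E\|\overline Y-F\|_{L^p(\nu)}\le C\sigma m^{-1/4}$. From a fixed $L^p(\nu)$-dense sequence in $\cF^s$, select the first $\widehat F$ that minimizes the distance to $\overline Y$ up to $1/m$. Applying \eqref{discrete} to $F-\widehat F$ gives $\E\|F-\widehat F\|_p\le C\rho_d+C(1+\sigma)m^{-1/4}$.
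\end{proof}

\section{Further discussion}\label{sec:further}

\subsection{General classes for $p>2$}

Theorem~\ref{thm:width}(iii) does not extend to all quadratically convex classes. Let $\cX=\{0,1\}^M$ with $M=2^{m+1}$, and let $\mu$ be the product Bernoulli measure with parameter $\eta\le1/2$. Let $\cF$ consist of the maps $x\mapsto A(\sqrt{c_j}\,x_j)_j$, where $A:\R^M\to\cY$ is a linear contraction and $c$ is a probability vector. Its kernels are $x^\top\Gamma x'$ with $0\preceq\Gamma\preceq\operatorname{diag}(c)$ for some such $c$. So Assumption~\ref{ass:class} holds with $B=1$.

Let $n\ge1/\eta$. After the $n$ largest $c_j$ are removed, all the others are at most $\eta$. The remaining sum $Z=\sum c_jx_j$ satisfies $\E e^{Z/\eta}\le e^2$. Hence $W_{n,p}\le C_p\sqrt\eta$.

On the other hand, for a unit vector $y$, the $M$ maps $x\mapsto x_jy$ are $\eta^{1/p}$-separated. Given the seed, $m$ exact samples split them into at most $2^m$ groups. Under the uniform prior, two independent posterior draws therefore differ with probability at least $1/2$. This gives $\cM_m^{\sf ad}\ge\eta^{1/p}/4$. For $p>2$, the bound in (iii) thus fails once $\eta$ is small and $n$ is large.

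\subsection{Gaussian inputs in Banach spaces}

Stability estimates for differential equations often use the supremum norm of the input. The freedom to adapt the subspace to $F$ lets us treat such norms. Let $\mu$ be a centered Gaussian measure with full support on a separable Banach space $\cX$. Let $b_j$ be the supremum, over linear contractions $A:\cX\to\cY$, of the $j$th covariance eigenvalue of $AX$, where $X\sim\mu$.

\begin{proposition}
Let $\cF=\cF_{1,1}$ and $1\le p\le2$. If $b_j\asymp j^{-\tau}$ with $\tau>1$, then $\cM_m^{\sf ad}\asymp\cM_m^{\sf iid}\asymp(\log m)^{-\tau/2}$.
\end{proposition}

\begin{proof}
For the lower bound, choose $A$ with $d$th eigenvalue at least $b_d/2$. Then \eqref{smallball} holds for $AX$ in its eigenbasis, and the argument of Section~\ref{ss:holderlower} applies to $h\,\Phi_h\circ A$.

For the upper bound, fix $F\in\cF$. For $e$ in the Cameron--Martin space, the derivative $\partial_eF\in L^2_\mu$ is linear in $e$ and satisfies $\|\partial_eF\|_2\le\|e\|_\cX$ \cite[Section~5.11]{Bog}. So $e\mapsto\partial_eF$ extends to a contraction $A$ on $\cX$. Its restriction to the Cameron--Martin space is compact. Let $e_1,e_2,\ldots$ be its right singular vectors with nonzero singular values, in decreasing order. Expand $F=\sum_\gamma F_\gamma H_\gamma$ in the associated orthonormal Hermite polynomials. Directions in the kernel of $A$ do not occur, and
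\[
\sum_\gamma\gamma_j\|F_\gamma\|^2=\|\partial_{e_j}F\|_2^2\le b_j .
\]
Let $\omega_j=\log(1+(j/d)^\tau)$, and retain the $\gamma$ with $\sum_j\omega_j\gamma_j\le d$. There are at most $e^d\prod_j(1+(d/j)^\tau)\le e^{Cd}$ of them. The squared error is at most $d^{-1}\sum_j\omega_jb_j\le Cd^{-\tau}$. Hence $W_{n,p}\asymp(\log n)^{-\tau/2}$, and Corollary~\ref{cor:curse}(ii) applies.
\end{proof}

The basis in this proof depends on the unknown $F$, so the truncation is not itself an estimator. Theorem~\ref{thm:exact} supplies one.

\section{Conclusion}\label{sec:conclusion}

For quadratically convex classes and $p\le2$, the minimax risk under an arbitrary input measure is the value of a concave maximization over Gram kernels, and its decay is governed by the output widths. For Lipschitz classes, the widths govern the risk for all finite $p$. These results characterize the curse of sample complexity and lead to sharp rates for every H\"older order.

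Several questions remain. The exact formula takes the worst noise covariance of given trace. For one prescribed covariance, Theorem~\ref{thm:width} is sharp in the polylogarithmic regime, but it need not identify an algebraic exponent. White noise requires smoothness of the outputs, which violates Assumption~\ref{ass:class}(ii), and is not covered. For $s>1$ and $p>2$, we have proved only the lower bound in \eqref{randrate}. Finally, the optimal kernel depends on $\mu$, and we do not know how to compute it efficiently.

\end{document}
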